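# Dynamical mean field theory for flows with random data: the $d^{-1/2}$ rate, logarithmic times, and the exact tail condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celentano, Cheng and Montanari proved that a class of flows driven by an $n\times d$ sub-Gaussian matrix converges to its dynamical mean field theory (DMFT) on every fixed time interval, without a rate. Under the same hypotheses on the matrix and the nonlinearity, and for light-tailed initial data, we prove that the error on $[0,T]$ is at most $e^{CT}(\log d)^C/\sqrt d$. Hence DMFT is valid up to time $c\log d$. Both the power of $d$ and the logarithmic horizon are optimal. We also show that their theorem holds for an entry distribution $\xi$ if and only if $\mathbb P(|\xi|>x)=o(x^{-4}\log^2x)$.

## 1. Results

Let $X=(\xi_{ij}/\sqrt d)\in\mathbb R^{n\times d}$, where the $\xi_{ij}$ are independent copies of a variable $\xi$ with mean 0 and variance 1. Consider the flow on $\mathbb R^{d\times k}$

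$$\dot{\boldsymbol\theta}^t=-\boldsymbol\theta^t\Lambda^t-\delta^{-1}X^{\mathsf T}\ell_t(\boldsymbol r^t;\boldsymbol z),\qquad \boldsymbol r^t=X\boldsymbol\theta^t .\tag{1}$$

The function $\ell_t:\mathbb R^k\times\mathbb R\to\mathbb R^k$ acts row by row. We write $\theta_j$ and $r_i$ for the paths of the rows. Planted signals are included as frozen columns of $\boldsymbol\theta$. We use the regularity hypothesis of [CCM]:

**(H)** $\Lambda^t$ is symmetric, bounded by $M$ and $M$-Lipschitz. The function $\ell$ is $M$-Lipschitz in $(t,r,z)$, its Jacobian in $(t,r)$ is $M$-Lipschitz in $(t,r)$, and $|\ell_t(0;0)|\le M$.

Given laws of $\theta^0\in\mathbb R^k$ and $z\in\mathbb R$, the DMFT equations are

$$\dot\theta^t=-(\Lambda^t+\Gamma^t)\theta^t-\int_0^tR_\ell(t,s)\theta^s\,ds+u^t,\qquad r^t=w^t-\frac1\delta\int_0^tR_\theta(t,s)\ell^s\,ds .\tag{2}$$

Here $\ell^t=\ell_t(r^t;z)$ and $\Gamma^t=\mathbb E\nabla_r\ell_t(r^t;z)$. The processes $u,w$ are centered Gaussian, independent of $(\theta^0,z)$, with covariances $C_\ell/\delta$ and $C_\theta$, where $C_\theta(t,s)=\mathbb E\,\theta^t\theta^{s\mathsf T}$ and $C_\ell(t,s)=\mathbb E\,\ell^t\ell^{s\mathsf T}$. The responses $R_\theta=\mathbb E\,\partial\theta^t/\partial u^s$ and $R_\ell=\mathbb E\,\partial\ell^t/\partial w^s$ are defined by linearizing (2); see Section 2.

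### Previous results

We use two results of [CCM].

* **Existence** (Theorem 1 there, and its proof). System (2) has a unique solution with locally bounded kernels. Its processes have continuous paths.
* **Convergence** (Theorem 2 there). Let $\xi$ be sub-Gaussian and $n/d\to\delta$. Let $(\boldsymbol\theta^0,\boldsymbol z)$ be independent of $X$, with empirical laws converging weakly and in second moment. Then for fixed $T$, weakly in probability as measures on continuous paths on $[0,T]$,
$$\frac1d\sum_j\delta_{\theta_j}\to\mathrm{Law}(\theta),\qquad\frac1n\sum_i\delta_{(z_i,r_i)}\to\mathrm{Law}(z,r).\tag{3}$$

Later work extended (3) to stochastic gradient and Langevin dynamics [GTM, FKL, FW, NI] and gave a cavity proof in discrete time [DGPZ]. These are limit theorems on a fixed horizon.

The best general quantitative results that I know concern $m$ iterations of a discrete algorithm.

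* Han [H1] treats sub-Gaussian matrices and $C^3$ nonlinearities. His error against the mean field prediction is $(C\log d)^{Cm^5}d^{-1/C^m}$. His error between two matrix ensembles is $(C\log d)^{Cm^3}d^{-1/2}$.
* Reeves [R] obtains a normalized error $e^{Cm}\kappa^Cd^{-1/2}$ for Gaussian matrices, where $\kappa$ is the condition number of the state evolution covariance.

Neither bound survives the passage to continuous time, in which $m$ and $\kappa$ diverge. Longer horizons are known for particular message passing algorithms, for example [CSX], and for $n\gg d$ [H2]. Arnese and Hu [AH] give rates for Langevin spin glass dynamics with asymmetric disorder. Going beyond bounded times is raised as a problem in [CCM, §1.2] and in [H2]. As for tails, Dwivedi and Kim [DK] prove state evolution for approximate message passing under a finite fourth moment.

### New results

Let $\pi$ be any probability measure on $[0,T]$, for example the uniform measure on finitely many times. Let $\psi(\omega,x)$ be a measurable function of a parameter $\omega$ and a path $x\in L^2(\pi;\mathbb R^k)$, with $|\psi(\omega,0)|\le1$. Call $\psi$

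* a *smooth test function* if $\nabla_x\psi$ is 1-Lipschitz in $x$ and $|\nabla_x\psi(\omega,0)|\le1$;
* a *Lipschitz test function* if $\psi$ is 1-Lipschitz in $x$.

Put $\widehat C_\theta(t,s)=d^{-1}\sum_j\theta_j^t\theta_j^{s\mathsf T}$ and $\widehat C_\ell(t,s)=n^{-1}\sum_i\ell_t(r_i^t;z_i)\ell_s(r_i^s;z_i)^{\mathsf T}$.

**Theorem 1 (rate and horizon).** Assume (H), $\|\xi\|_{\psi_2}\le M$ and $\delta=n/d\in[1/M,M]$. Let the $\theta_j^0$ and $z_i$ be independent of each other and of $X$, with $L^p$ norms at most $Bp$ for all $p\ge1$, where $B\ge1$. Take the DMFT for the laws $d^{-1}\sum_j\mathrm{Law}(\theta_j^0)$ and $n^{-1}\sum_i\mathrm{Law}(z_i)$.

There are $C,d_0$, depending only on $(k,M)$, such that the following holds for $d\ge d_0$ and $1\le T\le\log d$. With $\Xi=Be^T\log d$,

$$\mathbb E\sup_{s,t\le T}\Big(|\widehat C_\theta-C_\theta|+|\widehat C_\ell-C_\ell|\Big)(t,s)\le\frac{\Xi^C}{\sqrt d},$$

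and for every smooth test function,

$$\mathbb E\Big|\frac1d\sum_j\psi(\theta_j^0,\theta_j)-\mathbb E\psi(\theta^0,\theta)\Big|\le\frac{\Xi^C}{\sqrt d},\qquad \mathbb E\Big|\frac1n\sum_i\psi(z_i,r_i)-\mathbb E\psi(z,r)\Big|\le\frac{\Xi^C}{\sqrt d}.$$

For Lipschitz test functions the last two bounds hold with $\Xi^Cd^{-1/4}$.

The theorem covers i.i.d. sub-exponential data, and deterministic data with entries bounded by $B$. It requires no convexity and no nondegeneracy of the covariances. For fixed $B$ and any $\eta>0$, the error $\Xi^C/\sqrt d$ is $O(d^{-1/2+\eta})$ up to time $c_\eta\log d$.

**Corollary 2 (all times).** Suppose in addition that $\ell,\Lambda$ are such that every flow (1) satisfies $|\dot{\boldsymbol\theta}^t|\le e^{-\lambda t}|\dot{\boldsymbol\theta}^0|$ for a fixed $\lambda>0$. This holds for gradient flow on a convex loss with ridge penalty $\lambda$. Then
$$\mathbb E\sup_{s,t\ge0}|\widehat C_\theta-C_\theta|(t,s)\le C'd^{-c},$$
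with $C',c>0$ depending only on $(k,M,B,\lambda)$.

The power $d^{-1/2}$ is optimal already at time zero. For Gaussian $X$, $\boldsymbol\theta^0=\mathbf 1$ and $\ell(r)=r$, the variable $\widehat C_\ell(0,0)$ has law $\chi^2_n/n$. The horizon is optimal too, even when the DMFT solution stays bounded.

**Proposition 3.** There is a fixed model satisfying the hypotheses of Theorem 1, with $\sup_t|C_\theta(t,t)|<\infty$, and a constant $c>0$, such that
$$\mathbb P\Big(\sup_{t\le\log d}|\widehat C_\theta-C_\theta|(t,t)\ge c\Big)\to1 .$$

Our last result determines exactly when (3) holds. It needs no assumption on the initial data beyond those of [CCM].

**Theorem 4 (exact tail condition).** Let $\xi$ have mean 0 and variance 1, and let $n/d\to\delta\in(0,\infty)$. Then (3) holds for all $k$ and $T$, all $\ell,\Lambda$ satisfying (H), and all initial data allowed in [CCM], if and only if
$$\mathbb P(|\xi|>x)=o(x^{-4}\log^2x)\qquad(x\to\infty).\tag{4}$$

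Condition (4) allows an infinite fourth moment and a diverging operator norm of $X$.

**Method.** A cavity argument shows that the empirical kernels solve the DMFT equations up to an error of about $d^{-1/2}$. For other rigorous cavity arguments, see [H1, DGPZ]. The main new step is a stability estimate for these equations, Proposition 5. A direct Gronwall argument loses at least a double exponential in $T$, because the available Lipschitz bounds for the fixed point map already grow exponentially. We avoid this loss by treating the memory term as an orthogonal projection.

## 2. Notation and the single-site problem

In Sections 2–6, constants $C,c$ depend only on $(k,M)$, and $a\lesssim b$ means $a\le Ce^{CT}b$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector or array, and the operator norm of a linear map. For paths on $[0,T]$, put
$$\|f\|=\sup_t|f(t)|,\qquad\|f\|_H^2=|f(0)|^2+\int_0^T|\dot f|^2,\qquad(f\otimes g)(t,s)=f(t)g(s)^{\mathsf T}.$$
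Thus $\|f\|^2\le(1+T)\|f\|_H^2$.

**Causal operators.** A causal operator has the form
$$(Pf)(t)=P^\circ(t)f(t)+\int_0^tP(t,s)f(s)\,ds,$$
with bounded measurable matrix coefficients that are continuous in $t$. Put $\|P\|=\sup|P^\circ|+\sup|P(t,s)|$, so that $\|PQ\|\le(1+T)\|P\|\|Q\|$. For $k\times k$ coefficients, let $\|P\|_2$ be the Hilbert norm of the pair $(P^\circ,P(\cdot,\cdot))$ in $L^2(dt)\oplus L^2(dt\,ds)$.

Call $P$ *strict* if $P^\circ=0$. Call it *tame* if $|P^\circ|\le C$ and $|P(t,s)|\le Ce^{C(t-s)}$. Sums and products of tame operators are tame. Moreover,

$$P\text{ tame and }(P^\circ)^2=0\quad\Longrightarrow\quad(1-P)^{-1}\text{ is tame}.\tag{5}$$

For strict $P$, sum the bounds $|P^m(t,s)|\le C^me^{C(t-s)}(t-s)^{m-1}/(m-1)!$. In general, use $(1-P)^{-1}=(1+P)(1-P^2)^{-1}$.

**The two sides.** Side $\sigma=1$ corresponds to the columns of $X$, and side $\sigma=2$ to its rows. Put $\bar\sigma=3-\sigma$, $\rho_1=1$ and $\rho_2=\delta$. The *mark* $\omega$ is $\theta^0$ on side 1 and $z$ on side 2. Let $\Phi(t,s)$ be the propagator of $\dot v=-\Lambda^tv$, and let $J$ be the strict tame operator with kernel $-\Phi(t,s)/\delta$. Define
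$$f_\omega(h)=\Phi(\cdot,0)\omega+Jh\quad\text{on side 1},\qquad f_\omega(h)(t)=\ell_t(h(t);\omega)\quad\text{on side 2}.$$

The derivative $D=f'(h)$ is $J$ on side 1, and multiplication by $\nabla_r\ell_t(h(t);\omega)$ on side 2. We can write $f(h)-f(h')=\bar D(h-h')$, where $\bar D$ is $J$ or a multiplication operator bounded by $M$. Also

$$|f(h+v)-f(h)-Dv|(t)\le M|v(t)|^2,\qquad\|f'(h)-f'(h')\|\le M\|h-h'\|.\tag{6}$$

Both left sides vanish on side 1.

**The site problem.** A *parameter set* $(K_\sigma,R_\sigma)_{\sigma=1,2}$ consists of covariances $K_\sigma$ of continuous centered Gaussian processes and tame operators $R_\sigma$, with $R_2$ strict. Its site problem on side $\sigma$ is

$$h=w+R_\sigma y,\qquad y=f_\omega(h),\qquad g=D(1-R_\sigma D)^{-1}.\tag{7}$$

Here $w\sim N(0,K_\sigma)$ is independent of $\omega$, and $\omega$ has the law specified in Theorem 1. This Lipschitz Volterra equation has a unique solution. The operator $g$ is the derivative of $w\mapsto y$. It is tame by (5), and strict on side 1.

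For two inputs $(w,R)$ and $(w',R')$ with the same mark,
$$h-h'=(1-R\bar D)^{-1}\big(w-w'+(R-R')y'\big).$$
By (5), (6) and the resolvent identity,

$$\|h-h'\|+\|y-y'\|+\|g-g'\|\lesssim\|w-w'\|+\|R-R'\|(1+\|y'\|).\tag{8}$$

Similarly, $\|h\|+\|y\|\lesssim1+|\omega|+\|w\|$.

From the site problem on side $\sigma$, define
$$\bar K_{\bar\sigma}=\rho_\sigma\mathbb E[y\otimes y],\qquad\bar R_{\bar\sigma}=\rho_\sigma\mathbb E g .$$
The DMFT equations say exactly that $K=\bar K$ and $R=\bar R$, under the dictionary
$$K_1=\delta C_\ell,\qquad K_2=C_\theta,\qquad R_1=\delta(\Gamma+R_\ell),\qquad R_2=-R_\theta/\delta .$$
On side 1, $y=\theta$ and $w=-\delta u$. On side 2, $h=r$ and $y=\ell$.

We check that the DMFT responses are tame. Put $W(u)=e^{\kappa u}(1+\kappa u)^{-2}$. Then $W\ge1/2$ and $W*W\le8W/\kappa$. Suppose $|R_\theta(t,s)|\le4W(t-s)$ for $s\le t\le t_0$. On side 2, the identity $g=D+DR_2g$ gives
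$$|g(t,s)|\le C_1W(t-s)+C_1\int_s^tW(t-u)|g(u,s)|\,du .$$
For $\kappa\ge16C_1$ this yields $|R_\ell(t,s)|\le2C_1W(t-s)$. The linearization of the first equation in (2) then gives $|\partial_tR_\theta|\le C_2W$, with $R_\theta(s,s)=I$. Hence $|R_\theta|\le(2+16C_2/\kappa)W\le3W$ for large $\kappa$. By continuity the bounds hold for every $t_0$.

## 3. Stability of the DMFT equations

Call a parameter set an *$\varepsilon$-solution* if
$$\|R_1-\bar R_1\|_2\le\varepsilon,\qquad\|R_2-\bar R_2\|\le\varepsilon,\qquad K_\sigma-\bar K_\sigma=N_\sigma^+-N_\sigma^-,$$
where $N_\sigma^\pm$ are continuous covariance kernels with $\operatorname{tr}N_\sigma^\pm(t,t)\le\varepsilon$. In this section, primes refer to the exact DMFT solution.

**Proposition 5.** Consider an $\varepsilon$-solution. Let $V\ge1+\varepsilon$ satisfy $\mathbb E(\|h\|^2+\|y\|^2)\le V^2$ in both of its site problems. Let $o$ be $y$ on side 1, or $h$ or $y$ on side 2. Then
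$$|\mathbb E\psi(\omega,o)-\mathbb E\psi(\omega,o')|\lesssim\begin{cases}V^3\varepsilon&\text{for smooth }\psi,\\ V^2\sqrt\varepsilon&\text{for Lipschitz }\psi.\end{cases}$$
Moreover, $\sup_{s,t}|K_\sigma-K'_\sigma|(t,s)\lesssim V^3\varepsilon$.

**Proof.** *Step 1: give both systems the same covariance error.* For a continuous covariance kernel $S$, let $\zeta\sim N(0,S)$ be jointly measurable and independent of $(\omega,w)$. On side $\sigma$, put
$$\mathcal L_\sigma S=\rho_\sigma\mathbb E[g\zeta\otimes g\zeta].$$
This is a continuous covariance kernel, and it is linear in $S$. Let $v_S(t)=(\operatorname{tr}S(t,t))^{1/2}$. Since $g$ is tame, and strict on side 1, Minkowski's inequality gives
$$v_{\mathcal L_2\mathcal L_1S}(t)\le C\int_0^te^{C(t-s)}v_S(s)\,ds .$$
The Neumann series therefore converges uniformly, as in (5). We obtain continuous covariance kernels with diagonals $\lesssim\varepsilon$ that solve
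$$S_{\bar\sigma}=\mathcal L_\sigma S_\sigma+N^-_{\bar\sigma},\qquad S'_{\bar\sigma}=\mathcal L'_\sigma S'_\sigma+N^+_{\bar\sigma}.$$

On side $\sigma$, take $\zeta\sim N(0,S_\sigma)$ and define
$$\tilde w=w+\zeta,\qquad\tilde y=y+g\zeta,\qquad\tilde h=\tilde w+R_\sigma\tilde y .$$
Define the primed variables in the same way using $S'$. The cross moments of $y$ and $g\zeta$ vanish. Thus, with subscripts indicating the side,

$$\operatorname{Cov}(\tilde w_{\bar\sigma})=\rho_\sigma\mathbb E[\tilde y_\sigma\otimes\tilde y_\sigma]+N^+_{\bar\sigma},\qquad\operatorname{Cov}(\tilde w'_{\bar\sigma})=\rho_\sigma\mathbb E[\tilde y'_\sigma\otimes\tilde y'_\sigma]+N^+_{\bar\sigma}.\tag{9}$$

We have $\tilde h-h=(1-R_\sigma D)^{-1}\zeta$ and $\tilde y-y=D(\tilde h-h)$. By tameness and (6), for every $t$,

$$\|(\tilde h-h)(t)\|_{L^4}+\|(\tilde y-y)(t)\|_{L^4}\lesssim\sqrt\varepsilon,\qquad\|(\tilde y-f(\tilde h))(t)\|_{L^2}\lesssim\varepsilon .\tag{10}$$

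On side 1, $\tilde y=f(\tilde h)$ exactly. The same statements hold with primes.

*Step 2: the response is a projection.* Let $\mathcal G$ be a centered Gaussian space that contains $(w,\zeta)$ and is independent of $\omega$. We claim that

$$\text{the orthogonal projection of }\tilde y(t)\text{ onto }\mathcal G\text{ is }((\mathbb Eg)\tilde w)(t).\tag{11}$$

Let $\gamma\in\mathcal G$. Gaussian integration by parts gives $\mathbb E[y\gamma]=(\mathbb Eg)\mathbb E[w\gamma]$. Also $\mathbb E[\gamma\mid\omega,w,\zeta]$ is a linear functional of $w$ plus a linear functional of $\zeta$. Since $\zeta$ is centered and independent of $(\omega,w)$, it follows that $\mathbb E[(g\zeta)\gamma]=(\mathbb Eg)\mathbb E[\zeta\gamma]$. This proves (11). The description of Onsager terms as regression coefficients is familiar; see for example [R, Definition 1].

*Step 3: a sequence of couplings.* We construct generations $m=0,1,2,\dots$ on alternating sides. Each generation couples the primed and unprimed site problems. It uses a common mark and, independently, a jointly Gaussian family $(w,\zeta,w',\zeta')$. Choose generation 0 arbitrarily.

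Suppose generation $m$ is on side $\sigma$. Let $(\alpha_m,\alpha_m')$ be centered Gaussian, with covariance $\rho_\sigma$ times the joint second moment kernel of $(\tilde y,\tilde y')$ in that generation. Take an independent $\eta_m\sim N(0,N^+_{\bar\sigma})$. In generation $m+1$, put
$$\tilde w=\alpha_m+\eta_m,\qquad\tilde w'=\alpha'_m+\eta_m .$$
These have the correct marginals by (9). Then sample $(w,\zeta)$ and $(w',\zeta')$ independently from their Gaussian conditional laws given their sums.

Let $\Delta_m(t)=\|\tilde y(t)-\tilde y'(t)\|_{L^2}$ in generation $m$. In a generation $m\ge1$ on side $\sigma$,
$$\tilde h-\tilde h'=(\alpha_{m-1}-\alpha'_{m-1})+\beta_m+(R_\sigma-\bar R_\sigma)\tilde y,\qquad\beta_m=\bar R_\sigma\tilde y-R'_\sigma\tilde y'.$$
At time $t$, the first term has $L^2$ norm $\rho_{\bar\sigma}^{1/2}\Delta_{m-1}(t)$. To bound $\beta_m$, apply (11) to both systems in generation $m+1$:
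$$\begin{aligned}\rho_{\bar\sigma}\Delta_{m+1}(t)&\ge\big\|\big(\bar R_\sigma(\alpha_m+\eta_m)-R'_\sigma(\alpha'_m+\eta_m)\big)(t)\big\|_{L^2}\\&\ge\big\|(\bar R_\sigma\alpha_m-R'_\sigma\alpha'_m)(t)\big\|_{L^2}=\rho_\sigma^{1/2}\|\beta_m(t)\|_{L^2}.\end{aligned}$$
The second inequality uses the independence of $\eta_m$. The equality uses the matching of second moments. Therefore

$$\|(\tilde h-\tilde h')(t)\|_{L^2}\le C\big(\Delta_{m-1}(t)+\Delta_{m+1}(t)\big)+e_\sigma(t),\tag{12}$$

where $e_\sigma(t)=\|((R_\sigma-\bar R_\sigma)\tilde y)(t)\|_{L^2}$ does not depend on $m$. We have $\sup e_2\lesssim V\varepsilon$ and $\int_0^Te_1\lesssim V\varepsilon$. The constant in (12) does not depend on $T$.

*Step 4: Gronwall.* The functions $\Delta_m$ are uniformly bounded, because the marginal laws are fixed. Let $u_\sigma(t)$ be the limsup of $\Delta_m(t)$ over the generations on side $\sigma$. On side 2, use (10) and the Lipschitz property of $\ell$. On side 1, use $\tilde y-\tilde y'=J(\tilde h-\tilde h')$ and Fatou's lemma. With (12), this gives
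$$u_2(t)\le Cu_1(t)+Ce^{CT}V\varepsilon,\qquad u_1(t)\le C\int_0^te^{M(t-s)}u_2(s)\,ds+Ce^{CT}V\varepsilon .$$
Hence $u_1+u_2\lesssim V\varepsilon$. Using (12) again on side 2, we obtain, for each choice of $o$ and every $t$,
$$\limsup_m\|\tilde o(t)-\tilde o'(t)\|_{L^2}\lesssim V\varepsilon .$$

*Step 5: test functions.* For smooth $\psi$, the last bound and Fatou's lemma give
$$|\mathbb E\psi(\omega,\tilde o)-\mathbb E\psi(\omega,\tilde o')|\lesssim V^2\varepsilon+V^2\varepsilon^2\le V^3\varepsilon .$$
Given $(\omega,w)$, the difference $\tilde o-o$ is centered. So the linear term in Taylor's formula has mean zero, and (10) gives $|\mathbb E\psi(\omega,\tilde o)-\mathbb E\psi(\omega,o)|\lesssim\varepsilon$. The same holds with primes.

For Lipschitz $\psi$, the total error is $\lesssim V\varepsilon+\sqrt\varepsilon\lesssim V^2\sqrt\varepsilon$. Finally, each entry of $y(t)y(s)^{\mathsf T}/2$ is a smooth test function for $\pi=(\delta_t+\delta_s)/2$, and $|K-\bar K|\le2\varepsilon$. This gives the last assertion. ∎

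## 4. A Gaussian coupling without nondegeneracy

**Lemma 6.** Let $\xi_1,\dots,\xi_m$ be independent copies of $\xi$, with $\|\xi\|_{\psi_2}\le M$ and $m\le Md$. Let $v_b$ be deterministic $\mathbb R^k$-valued paths with $\|v_b\|_H\le\beta$. There is a coupling with a standard Gaussian vector $\gamma$ such that
$$\mathbb E\Big\|\sum_b(\xi_b-\gamma_b)v_b\Big\|^2\le CT\beta^2\log^4d .$$

The proof uses the martingale embedding method of Eldan, Mikulincer and Zhai [EMZ]. Its first step is a matrix version of an argument of Peyre [P].

**Proof.** *Step 1: a matrix inequality.* For $S\succeq0$, $\Sigma\succ0$ and $Z=S-\Sigma$,

$$\|S^{1/2}-\Sigma^{1/2}\|_F^2\le4\langle Z,(\Sigma\otimes I+I\otimes\Sigma)^{-1}Z\rangle=4\int_0^\infty\operatorname{tr}(Ze^{-s\Sigma}Ze^{-s\Sigma})\,ds .\tag{13}$$

Indeed, let $\Sigma_u=\Sigma+uZ\succeq(1-u)\Sigma$, with eigenvalues $\lambda_i$. In its eigenbasis,
$$\|\partial_u\Sigma_u^{1/2}\|_F^2=\sum_{i,j}\frac{Z_{ij}^2}{(\sqrt{\lambda_i}+\sqrt{\lambda_j})^2}\le\sum_{i,j}\frac{Z_{ij}^2}{\lambda_i+\lambda_j}\le\frac{\langle Z,(\Sigma\otimes I+I\otimes\Sigma)^{-1}Z\rangle}{1-u}.$$
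Take square roots and integrate over $u\in[0,1]$.

*Step 2: finite dimensions.* Suppose vectors $u_b$ satisfy $u_bu_b^{\mathsf T}\preceq Q$ for all $b$. We construct a coupling with

$$\mathbb E\Big|\sum_b(\xi_b-\gamma_b)u_b\Big|^2\le C\log^2d\,\operatorname{tr}Q.\tag{14}$$

Restrict to the span of the $u_b$, and let $U$ have columns $u_b$. By Skorokhod's embedding, $\xi_b=\mathsf B_b(\tau_b)$ for independent Brownian motions $\mathsf B_b$. Here $\tau_b$ is the exit time from an independent random interval of sub-Gaussian length. Thus $q_t=\mathbb P(\tau_b>t)$ satisfies $\int q_t\,dt=1$ and $q_t\le Ce^{-c\sqrt t}$.

Put $P_t=\operatorname{diag}(1_{\tau_b>t})$, $S_t=UP_tU^{\mathsf T}$ and $\Sigma_t=q_tUU^{\mathsf T}$. When $q_t>0$, (13) and independence give
$$\begin{aligned}\mathbb E\|S_t^{1/2}-\Sigma_t^{1/2}\|_F^2&\le4q_t\int_0^\infty\sum_b(u_b^{\mathsf T}e^{-s\Sigma_t}u_b)^2\,ds\\&\le4\int_0^\infty\operatorname{tr}(Qe^{-s\Sigma_t}\Sigma_te^{-s\Sigma_t})\,ds=2\operatorname{tr}Q .\end{aligned}$$
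The left side is also at most $2\operatorname{tr}\Sigma_t\le2mq_t\operatorname{tr}Q$.

By polar decomposition there is an orthogonal matrix $O_t$, depending only on $P_t$, with
$$\|UP_t-\sqrt{q_t}\,UO_t\|_F=\|S_t^{1/2}-\Sigma_t^{1/2}\|_F .$$
By Lévy's theorem, $\gamma=\int_0^\infty\sqrt{q_t}\,O_t\,d\mathsf B_t$ is standard Gaussian. Since $(\xi_b)=\int_0^\infty P_t\,d\mathsf B_t$, Itô's isometry bounds the left side of (14) by $2\operatorname{tr}Q\int\min(1,mq_t)\,dt$. This proves (14).

*Step 3: paths.* Rescale time to $[0,1]$, which multiplies $\beta^2$ by at most $T$. The cosine coefficients of a path satisfy $\sum_l(1+l)^2|\hat f_l|^2\le C\|f\|_H^2$. By Cauchy–Schwarz,
$$\|f\|^2\le C\log d\sum_{l<d}(1+l)|\hat f_l|^2+Cd^{-1}\|f\|_H^2 .$$
Take $f=\sum_b(\xi_b-\gamma_b)v_b$. For the first term, apply (14) with
$$u_b=(\sqrt{1+l}\,\hat v_{b,l})_{l<d},\qquad Q=C\beta^2\operatorname{diag}\big((1+l)^{-1}I_k\big)_{l<d},$$
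so that $\operatorname{tr}Q\le C\beta^2\log d$. For the second term, use $\mathbb E\|f\|_H^2\le4m\beta^2$. ∎

## 5. Cavity estimates

Write $Z\prec\zeta$ if $\|Z\|_{L^p}\le(p\Xi)^C\zeta$ for all $p\ge1$. This relation is preserved by sums, products and conditional $L^2$ norms. It is also preserved by maxima over $d^C$ variables, as one sees by using the exponent $p\log d$. We use the standard Khintchine, Hanson–Wright and operator norm inequalities for sub-Gaussian variables [V].

Let $I_1$ and $I_2$ be disjoint index sets for the columns and rows of $X$, and call their elements *sites*. Put
$$A=\begin{pmatrix}0&X^{\mathsf T}\\X&0\end{pmatrix},\qquad y_j=\theta_j\ \ (j\in I_1),\qquad y_i=\ell(r_i;z_i)\ \ (i\in I_2).$$
Then (1) reads $h=Ay$ and $y_a=f_{\omega_a}(h_a)$, with $h_i=r_i$. Let $D=\operatorname{diag}(f'_{\omega_a}(h_a))$ and $G=D(1-AD)^{-1}$. Thus $Y=G\varphi$ is the solution of $Y=D(\varphi+AY)$. Define the empirical parameters
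$$\widehat K_\sigma=\frac1d\sum_{b\in I_{\bar\sigma}}y_b\otimes y_b,\qquad\widehat R_\sigma=\frac1d\sum_{b\in I_{\bar\sigma}}G_{bb}.$$

A superscript $(a)$ refers to the system with site $a$ deleted, and we set $y_a^{(a)}=0$. Let $x_a$ be column $a$ of $A$. Let $\mathcal F_a$ be generated by the marks other than $\omega_a$ and the entries of $X$ outside $x_a$.

**Truncation.** There is $L=L(M)$ such that $\mathbb P(|X|>u)\le2e^{-cdu^2}$ for $u\ge L$. Put $\Omega=\{|X|\le L\}$. In defining the full system and each cavity system, replace its matrix by zero whenever that matrix has norm larger than $L$. The vectors $x_a$ are left unchanged. Cavity quantities remain $\mathcal F_a$-measurable, and nothing changes on $\Omega$.

By Gronwall's inequality, the original flow satisfies
$$\|h\|+\|y\|\le e^{C(1+|X|^2)T}\sqrt d\,(1+\max_a|\omega_a|).$$
Since $T\le\log d$, truncation changes the expectations in Theorem 1 by at most $B^Ce^{-cd}$. After truncation, all quantities below are $\prec d^C$. Any such $Z$ satisfies $Z1_{\Omega^c}\prec d^{-1}$, because $e^{-cd/p}\le C_m(p/d)^m$ for every $m$. We may therefore argue on $\Omega$.

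The instantaneous part of $A\bar D$ maps side 2 to side 1 and annihilates side 1, so its square is zero. By (5), $G$ and $\widehat R_\sigma$ are tame. For the same reason, in the full system and in each cavity system,

$$h=Af(h)+e,\quad h'=Af(h')+e'\quad\Longrightarrow\quad\|h-h'\|+\|f(h)-f(h')\|\lesssim\|e-e'\|.\tag{15}$$

Taking $h'=0$ and then using (1) gives $\|h\|+\|y\|+\|\dot y\|+\|\dot{\boldsymbol r}\|\prec\sqrt d$ in all these systems.

**Lemma 7.** Let $a\in I_\sigma$ and $\phi_a=x_a^{\mathsf T}y^{(a)}$. Uniformly in $a$ and $b\ne a$:

1. $\|h_a\|+\|y_a\|_H\prec1$ and $\sum_{b\ne a}\|y_b-y_b^{(a)}\|_H^2\prec1$.
2. $\|h_b-h_b^{(a)}\|+\|y_b-y_b^{(a)}\|+\|G_{bb}-G_{bb}^{(a)}\|\prec d^{-1/2}$.
3. $\|h_a-\phi_a-\widehat R_\sigma^{(a)}y_a\|+\|G_{aa}-D_a(1-\widehat R_\sigma^{(a)}D_a)^{-1}\|\prec d^{-1/2}$.

**Proof.** Write $x=x_a$ and $U=(1-A^{(a)}D^{(a)})^{-1}$. A subscript $-a$ means restriction to the other sites.

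*Concentration.* We first show

$$\|\phi_a\|_H\prec1,\qquad\max_b\|(Ux)_b\|\prec d^{-1/2},\qquad\|x^{\mathsf T}G^{(a)}x-\widehat R_\sigma^{(a)}\|\prec d^{-1/2}.\tag{16}$$

Here $(Ux)_b=\sum_cU_{bc}x_c$ is a causal operator on $\mathbb R^k$-valued paths. Condition on $\mathcal F_a$. The first bound is Khintchine's inequality. For coefficients at fixed times, the other two are the Khintchine and Hanson–Wright inequalities, since $U$ and $G^{(a)}$ are tame.

To make these bounds uniform in time, note that the coefficients of $D^{(a)}$ are Lipschitz in time with constant $\prec\sqrt d$. Products preserve this property. So does the inversion in (5): for strict $P$, the operator $F=(1-P)^{-1}-1$ satisfies $F=P+PF=P+FP$, which gives Lipschitz continuity in $t$ and in $s$ respectively. A grid of mesh $1/d$ now proves (16).

*Size of one site.* Extend $h^{(a)}$ to $h^\#$ by $h^\#_a=\phi_a$. Then $h^\#=Af(h^\#)-xf_{\omega_a}(\phi_a)$. By (15), $\|h-h^\#\|\prec1$. Hence $\|h_a\|+\|y_a\|\prec1$.

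*Linearization.* The other sites satisfy $h_{-a}=A^{(a)}f(h_{-a})+xy_a$. Put $v=Uxy_a$, so that $v=A^{(a)}D^{(a)}v+xy_a$. By (16), $\max_b\|v_b\|\prec d^{-1/2}$. By (6),
$$\|f(h^{(a)}+v)-y^{(a)}-D^{(a)}v\|\le C\sqrt d\,\max_b\|v_b\|^2\prec d^{-1/2}.$$
Thus $h^{(a)}+v$ satisfies the equation for $h_{-a}$ up to an error $\prec d^{-1/2}$. By (15),
$$\|h_{-a}-h^{(a)}-v\|+\|y_{-a}-y^{(a)}-G^{(a)}xy_a\|\prec d^{-1/2}.$$
This proves the bounds on $h_b$ and $y_b$ in part 2. Multiplying the second difference by $x^{\mathsf T}$ and using (16) proves the first bound in part 3.

*Responses.* Put $\widetilde G=D_{-a}(1-A^{(a)}D_{-a})^{-1}$. By (6), the block diagonal operator $D_{-a}-D^{(a)}$ has norm $\prec d^{-1/2}$. The resolvent identity gives $\|\widetilde G-G^{(a)}\|\prec d^{-1/2}$.

The equation $Y=D(\varphi+AY)$ splits as
$$Y_{-a}=\widetilde G(\varphi_{-a}+xY_a),\qquad Y_a=D_a(\varphi_a+x^{\mathsf T}Y_{-a}).$$
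Consequently
$$G_{aa}=D_a\big(1-(x^{\mathsf T}\widetilde Gx)D_a\big)^{-1},\qquad G_{bb}=\widetilde G_{bb}+(\widetilde Gx)_bG_{ab}.$$
The operator $x^{\mathsf T}\widetilde Gx$ is tame, and it is strict if $a\in I_2$. Also $(G^{(a)}x)_b=D_b^{(a)}(Ux)_b$. So (16) completes parts 2 and 3.

*Time derivatives.* For $j\in I_1$ we have $\dot y_j=-\Lambda y_j-h_j/\delta$. Hence $\|y_j\|_H\prec1$, and $\|y_j-y_j^{(a)}\|_H\prec d^{-1/2}$ for $j\ne a$. In particular, $\|\boldsymbol\theta-\boldsymbol\theta^{(a)}\|_H\prec1$.

For $i\in I_2$, we have
$$h_i=\phi_i+\big(X(\boldsymbol\theta-\boldsymbol\theta^{(i)})\big)_i,\qquad h_i-h_i^{(a)}=\big(X(\boldsymbol\theta-\boldsymbol\theta^{(a)})\big)_i\quad(i\ne a).$$
Therefore $\|h_i\|_H\prec1$ and $\sum_{i\ne a}\|h_i-h_i^{(a)}\|_H^2\prec1$. By (H), $|\dot y_i|\le C(1+|\dot h_i|)$ and
$$|\dot y_i-\dot y_i^{(a)}|\le C|\dot h_i-\dot h_i^{(a)}|+C(1+|\dot h_i|)\,|h_i-h_i^{(a)}|.$$
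Part 1 follows. ∎

## 6. Proof of Theorem 1

For each realization, $(\widehat K,\widehat R)$ is a parameter set. Its Gaussian input on side $\sigma$ can be written as
$$\widehat w=d^{-1/2}\sum_{b\in I_{\bar\sigma}}\gamma_by_b,$$
with fresh standard Gaussians $\gamma_b$. Write $\langle\cdot\rangle_\sigma$ for expectation in its site problem, with the realization frozen. Then $\langle\|h\|^2+\|y\|^2\rangle_\sigma\prec1$. We show that this parameter set is an $\varepsilon$-solution for a small random $\varepsilon$.

*Step 1: conditional laws.* Let $\nu_\sigma$ be the average over $a\in I_\sigma$ of the conditional law of $(\omega_a,h_a,y_a,G_{aa})$ given $\mathcal F_a$. We claim:

> $(*)$ The measure $\nu_\sigma$ can be coupled with the site variables $(\omega,h,y,g)$ so that the marks agree and the other components have root mean square distance $\prec d^{-1/2}$ in $\|\cdot\|$.

Fix $a$ and resample $(x_a,\omega_a)$. The resulting values at site $a$ have the required conditional law. By Lemma 7(3) and (8), they are within root mean square distance $\prec d^{-1/2}$ of the solution of (7) with operator $\widehat R_\sigma^{(a)}$ and the resampled input $\phi_a$.

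Lemma 7(1) gives $\max_b\|y_b^{(a)}\|_H\prec1$. By Lemma 6 with $v_b=y_b^{(a)}/\sqrt d$, we can couple this input with $d^{-1/2}\sum_b\gamma_by_b^{(a)}$ at root mean square distance $\prec d^{-1/2}$. The mean square $H$-distance of the latter sum from $\widehat w$ is
$$d^{-1}\sum_{b\in I_{\bar\sigma}}\|y_b-y_b^{(a)}\|_H^2\prec d^{-1}.$$
Finally, $\|\widehat R_\sigma-\widehat R_\sigma^{(a)}\|\prec d^{-1/2}$ by Lemma 7(2). Apply (8) and average the couplings over $a$. This proves $(*)$.

*Step 2: removing the conditional expectations.* We use the second moment form of fluctuation averaging from random matrix theory [EKYY]. For $a\in I_\sigma$, the pairs $(x_a,\omega_a)$ are independent. Hence the operators $Q_a=1-\mathbb E[\,\cdot\mid\mathcal F_a]$ are commuting orthogonal projections.

Let $Z_a$ take values in a Hilbert space, and let $Z_a^{(b)}$ be $\mathcal F_b$-measurable. For $a\ne b$,
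$$\mathbb E\langle Q_aZ_a,Q_bZ_b\rangle=\mathbb E\big\langle Q_aQ_b(Z_a-Z_a^{(b)}),\,Q_aQ_b(Z_b-Z_b^{(a)})\big\rangle .$$
Therefore
$$\mathbb E\Big|\sum_aQ_aZ_a\Big|^2\le\sum_a\mathbb E|Z_a|^2+\sum_{a\ne b}\mathbb E|Z_a-Z_a^{(b)}|^2 .$$

Apply this to $Z_a=y_a\otimes y_a$ in $H\otimes H$, to $Z_a=G_{aa}$ with the norm $\|\cdot\|_2$, and to $Z_a=\psi(\omega_a,o_a)$, where $o_j=\theta_j$ and $o_i=r_i$. In each case let $Z_a^{(b)}$ be the cavity value. Lemma 7 gives

$$\Big\|\frac1d\sum_{a\in I_\sigma}Q_aZ_a\Big\|_{L^2}\le\Xi^Cd^{-1/2}.\tag{17}$$

These averages are also $\prec1$.

*Step 3: the response equations.* We have
$$\widehat R_1-\bar R_1=\frac1d\sum_{i\in I_2}Q_iG_{ii}+\delta\big(\mathbb E_{\nu_2}g-\langle g\rangle_2\big).$$
Its norm $\|\cdot\|_2$ is controlled by (17) and $(*)$. On side 1, $g=J(1-\widehat R_1J)^{-1}$ does not depend on the input. So Lemma 7(2,3) gives directly $\|\widehat R_2-\bar R_2\|\prec d^{-1/2}$.

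*Step 4: the covariance equations.* Let $(y^\nu,y)$ be the pair coupled in $(*)$, and let $\mathbb E_*$ denote expectation under that coupling. Then
$$\widehat K_{\bar\sigma}-\bar K_{\bar\sigma}=Z+\rho_\sigma\mathbb E_*[y^\nu\otimes y^\nu-y\otimes y],\qquad Z=\frac1d\sum_{a\in I_\sigma}Q_a(y_a\otimes y_a).$$

Diagonalize $Z=\sum_l\lambda_le_l\otimes e_l$, with the $e_l$ orthonormal in $H$. Bessel's inequality gives $\sum_l|e_l(t)|^2\le k(1+T)$. So the positive and negative parts of $Z$ are continuous covariance kernels with diagonals $\lesssim\|Z\|_{H\otimes H}$.

For the other term, put $q_\pm=d^{-1/4}(y^\nu+y)\pm d^{1/4}(y^\nu-y)$. Then
$$y^\nu\otimes y^\nu-y\otimes y=\tfrac14(q_+\otimes q_+-q_-\otimes q_-),\qquad\mathbb E_*\|q_\pm\|^2\prec d^{-1/2}.$$
This gives the required decomposition $N^+-N^-$.

*Step 5: conclusion.* We have shown that $(\widehat K,\widehat R)$ is an $\varepsilon$-solution with $\varepsilon\prec1$ and $\|\varepsilon\|_{L^2}\le\Xi^Cd^{-1/2}$. Proposition 5 applies to each realization, with $V\prec1$. By Hölder's inequality,
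$$\mathbb E[V^3\varepsilon]\le\Xi^Cd^{-1/2},\qquad\mathbb E[V^2\sqrt\varepsilon]\le\Xi^Cd^{-1/4}.$$
Since $\widehat K_2=\widehat C_\theta$ and $\widehat K_1=\delta\widehat C_\ell$, the bound on correlations follows.

For a test function, pass from the empirical average to $\mathbb E_{\nu_\sigma}\psi$ by (17), then to $\langle\psi\rangle_\sigma$ by $(*)$, and then to the DMFT expectation by Proposition 5. ∎

## 7. Long times

**Proof of Corollary 2.** We have $|\boldsymbol\theta^t-\boldsymbol\theta^{t\wedge T}|\le\lambda^{-1}e^{-\lambda T}|\dot{\boldsymbol\theta}^0|$ and $\mathbb E|\dot{\boldsymbol\theta}^0|^2\le CB^2d$. Therefore
$$\mathbb E\sup_{s,t\ge0}|\widehat C_\theta(t,s)-\widehat C_\theta(t\wedge T,s\wedge T)|\le C'e^{-\lambda T}.$$
Apply this to systems of size $(mn,md)$ in which each mark law is repeated $m$ times. They all have the same DMFT. Letting $m\to\infty$ in Theorem 1 shows that $C_\theta$ obeys the same bound. The total error is thus at most $2C'e^{-\lambda T}+\Xi^Cd^{-1/2}$. Take $T$ to be a small multiple of $\log d$. ∎

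**Proof of Proposition 3.** Let $X$ be Gaussian and let $\delta$ be a large integer. Take $k=2$, $\Lambda=\operatorname{diag}(1,0)$ and
$$\ell(r,r^*)=(-\varphi(r^*)\sin r,\,0),\qquad\varphi(x)=2-2\sqrt e\cos x .$$
The second column of $\boldsymbol\theta$ is frozen at $\mathbf 1$. The first column $\vartheta$ starts from $N(0,\eta^2I/16)$, where $\eta>0$ is small. It solves
$$\dot\vartheta=F(\vartheta):=-\vartheta+\delta^{-1}X^{\mathsf T}\big(\varphi(X\mathbf 1)\sin X\vartheta\big).$$

*The Jacobian.* Put $v=\mathbf 1/\sqrt d$ and $P=2vv^{\mathsf T}-I$. For a standard Gaussian $\gamma$, we have $\mathbb E\varphi(\gamma)=0$ and $\mathbb E[\gamma^2\varphi(\gamma)]=2$. So $\mathbb E\nabla F(0)=P$. Bernstein's inequality, a net, and a union bound over sets $S$ of rows show that, with probability tending to one,
$$|\nabla F(0)-P|\le C\delta^{-1/2},\qquad|X|^2\le4\delta,\qquad\max_{|S|\le4\eta n}\delta^{-1}|X_S|^2\le C\big(\delta^{-1}+\eta\log(1/\eta)\big).$$
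Here $C$ is an absolute constant.

On the ball $\mathcal B=\{|\vartheta|\le\eta\sqrt d\}$, at most $4\eta n$ entries of $X\vartheta$ exceed $\sqrt\eta$ in absolute value. At the other entries, $1-\cos(X\vartheta)_i\le\eta/2$. We can therefore fix $\delta$ and $\eta$ so that $|\nabla F-P|\le1/4$ on $\mathcal B$ with probability tending to one.

*The flow leaves $\mathcal B$.* Let $u$ be the difference of two trajectories that stay in $\mathcal B$. Since $P^2=I$,
$$\frac d{dt}u^{\mathsf T}Pu\ge\tfrac32|u|^2\ge\tfrac32u^{\mathsf T}Pu .$$
If $u(0)=sv$, it follows that $|u(t)|\ge|s|e^{3t/4}$. So on each line parallel to $v$, the initial points whose trajectories stay in $\mathcal B$ until time $\log d$ lie in an interval of length $2\eta d^{-1/4}$. The coordinate $\langle\vartheta^0,v\rangle$ has law $N(0,\eta^2/16)$, independently of $X$ and of the orthogonal coordinates. Hence $\sup_{t\le\log d}|\vartheta^t|^2/d\ge\eta^2$ with probability tending to one.

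*The DMFT stays small.* Since $F$ is odd, the overlap $\langle\vartheta^t,v\rangle/\sqrt d$ has a symmetric law. By Theorem 1 it converges uniformly on each fixed interval to a deterministic limit, which must be zero. Inside $\mathcal B$ we have $\frac d{dt}|\vartheta|^2\le4\langle\vartheta,v\rangle^2$. Thus $|\vartheta^t|^2/d\le\eta^2/16+o_{\mathbb P}(1)$ on each fixed interval. It follows that $C_\theta(t,t)_{11}\le\eta^2/16$ for every $t$. ∎

## 8. Proof of Theorem 4

**Sufficiency.** Fix $T$ and condition on the initial data. Constants may now depend on both. Compare the flows for two matrices $X$ and $X'$, and put $Y=X-X'$. Since
$$\boldsymbol r-\boldsymbol r'=X(\boldsymbol\theta-\boldsymbol\theta')+Y\boldsymbol\theta',$$
Gronwall's inequality gives

$$\|\boldsymbol\theta-\boldsymbol\theta'\|_H+\|\boldsymbol r-\boldsymbol r'\|_H\le e^{C(1+|X|^2)}\Big(\|Y\boldsymbol\theta'\|_H+\|Y^{\mathsf T}\ell(\boldsymbol r')\|_{L^2[0,T]}\Big).\tag{18}$$

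It also gives
$$\|\boldsymbol\theta'\|_H+\|\ell(\boldsymbol r')\|_{L^2[0,T]}\le e^{C(1+|X'|^2)}\sqrt d .$$
The left side of (18), multiplied by $Cd^{-1/2}$, bounds the bounded Lipschitz distance between the empirical measures in (3) for the two flows.

Let $\mathcal S=\{(i,j):|\xi_{ij}|>d^{0.4}\}$. Obtain $X'$ by resampling the entries in $\mathcal S$ from the law of $\xi$ conditioned on $|\xi|\le d^{0.4}$. Then $X'$ is independent of $\mathcal S$. We have $\|\xi'_{ij}-\xi_{ij}\|_{L^2}\to0$. Since (4) implies a finite third moment, we also have $|\mathbb E\xi'_{ij}|\le Cd^{-0.8}$.

*Small entries.* Let $\xi^b$ be $\xi1_{|\xi|\le b}$, centered and normalized to variance one, and let $X^b$ be the corresponding matrix. Then $s_b=\|\xi-\xi^b\|_{L^2}\to0$ as $b\to\infty$.

We use the following consequence of the bound of Bandeira and van Handel [BvH]. If $n\asymp d$ and $Z$ has independent centered entries of variance at most $s^2/d$, bounded by $s_*$, then $\mathbb E|Z|\le C(s+s_*\sqrt{\log d})$.

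The entries of $X'-X^b$ are $O(d^{-0.1})$, and its mean has norm $O(d^{-0.3})$. Hence
$$\limsup_d\mathbb E|X'-X^b|\le Cs_b .$$
Also $|X^b|\to1+\sqrt\delta$, and (3) holds for $X^b$ by [CCM]. Apply (18) to $X'$ and $X^b$, and let $d\to\infty$ and then $b\to\infty$. This proves (3) for $X'$, and shows that $|X'|=O_{\mathbb P}(1)$.

*Large entries.* By (4), each position belongs to $\mathcal S$ with probability at most $d^{-1.6+o(1)}$. The probability that some row or column contains two such positions is at most $d^{-0.2+o(1)}$. Also by (4), $nd\,\mathbb P(\xi^2>\eta d\log d)\to0$ for every $\eta>0$. Therefore
$$|Y|^2+|X|^2=o_{\mathbb P}(\log d),$$
and the exponential factor in (18) is $d^{o_{\mathbb P}(1)}$.

Each row or column meets $\mathcal S$ with probability at most $d^{-0.6+o(1)}$, independently of the primed flow. Only these rows and columns contribute to $Y\boldsymbol\theta'$ and $Y^{\mathsf T}\ell(\boldsymbol r')$. By Markov's inequality, the right side of (18) is at most $d^{-0.3+o_{\mathbb P}(1)}\sqrt d$. So (3) holds for $X$.

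**Necessity.** Suppose (4) fails. Choose $x_m\to\infty$ with $\mathbb P(|\xi|>x_m)\ge cx_m^{-4}\log^2x_m$. Let $d=d_m$ be the largest integer with $d\log d\le x_m^2$. Along this sequence,
$$\mathbb P(\xi^2>d\log d)\ge c'd^{-2}.$$

Let $x$ be the first column of $X$, and put $W=XX^{\mathsf T}-xx^{\mathsf T}$. With probability bounded below, some entry outside the first column has square at least $\log d$. In that case the top eigenvalue $\lambda$ of $W$ is at least $\log d$.

Let $u$ be a unit top eigenvector of $W$, which is independent of $x$. By the Marcinkiewicz–Zygmund and Jensen inequalities,
$$\mathbb E\big[\sqrt d\,|\langle u,x\rangle|\,\big|\,W\big]\ge c\,\mathbb E\Big[\Big(\sum_iu_i^2\xi_{i1}^2\Big)^{1/2}\Big|\,W\Big]\ge c\,\mathbb E|\xi| .$$
The conditional second moment of $\sqrt d\,\langle u,x\rangle$ is 1. By the Paley–Zygmund inequality, the event
$$\mathcal E=\{\lambda\ge\log d,\ \langle u,x\rangle^2\ge c''/d\}$$
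has probability bounded below for some $c''>0$.

Take $k=1$, $\Lambda=0$, $\ell(r)=-\delta r$ and $\boldsymbol\theta^0\sim N(0,I)$. Then $\boldsymbol\theta^t=e^{tX^{\mathsf T}X}\boldsymbol\theta^0$. For every integer $q\ge0$,
$$\big((X^{\mathsf T}X)^{q+1}\big)_{11}=x^{\mathsf T}(W+xx^{\mathsf T})^qx\ge x^{\mathsf T}W^qx\ge\lambda^q\langle u,x\rangle^2 .$$
The first inequality holds because each term of the expansion is a product of nonnegative numbers $x^{\mathsf T}W^lx$. Hence, given $X$, the coordinate $\theta_1^t$ at time $t=1$ is a centered Gaussian whose variance on $\mathcal E$ is at least
$$\langle u,x\rangle^2\,\frac{e^{2\lambda}-1}{\lambda}\ge c''\,\frac{d^2-1}{d\log d}\to\infty .$$
So the laws of this coordinate are not tight. By exchangeability, they are the expectations of the empirical measures at time 1. This contradicts (3). ∎
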